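\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Th]{Assumption}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\multi}{\multimap}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Coin}{Coin}

\title[Degree for perturbations of accretive operators]{Degree for perturbations of quasi-$m$-accretive operators in general Banach spaces: necessary and sufficient conditions}
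\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a degree for the problem $0\in -Au+F(u)$ on an $\cL$-retract $K$ in an arbitrary Banach space $E$. The operator $A$ is quasi-$m$-accretive with compact resolvents, and the set-valued map $F$ is only locally bounded and weakly tangent to $K$. If $F$ is weakly upper semicontinuous with convex weakly compact values and $A$ is demiclosed, then the degree detects true solutions. This covers both settings of Kryszewski and Maciejewski, who needed a uniformly convex dual and a Hausdorff upper semicontinuous $F$, or else a linear $A$. We then determine exactly which separable or reflexive spaces admit a degree detecting true solutions: $c_0$ and $\ell^1$ do, while $L^1(0,1)$ and $C[0,1]$ do not. In every space, demiclosedness is necessary once systems are allowed. Sets invariant under a compact semigroup, but not under the resolvents, are treated as well.
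\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inclusion
\begin{equation}\label{problem}
0\in -Au+F(u),\qquad u\in U,
\end{equation}
in a real Banach space $E$. Here $A\colon D(A)\multi E$ is a quasi-$m$-accretive operator with compact resolvents, $U$ is a relatively open part of a closed set $K\subset E$ of constraints, and $F\colon U\multi E$ is weakly tangent to $K$. The solutions, also called \emph{coincidences} of $A$ and $F$, are the steady states of a constrained evolution process. A model case is the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
-\Delta_{p_i}u_i=v_i+h_i,\quad v(x)\in\varphi\big(u(x)\big),\quad x\in\Omega,\\
u_i\geq0,\quad u_i|_{\partial\Omega}=0,\quad i=1,\dots,M,
\end{array}\right.
\end{equation}
with a set-valued reaction term $\varphi$ and integrable sources $h_i$. Its natural phase space is $L^1$.

A degree for single-valued perturbations without constraints goes back to Chen \cite{Ch}. Equilibria of tangent maps on $\cL$-retracts were studied by Ben-El-Mechaiekh and Kryszewski \cite{BK}. \'Cwiszewski and Kryszewski \cite{CK} built a degree for \eqref{problem} on such sets when $F$ is continuous and single-valued. Related constructions are \cite{Cw}, for compact semigroups and locally Lipschitz $F$, and \cite{KS}, for linear $A$, convex $K$ and set-valued $F$. The most general results known to us are those of Kryszewski and Maciejewski \cite{KM}. For a resolvent invariant $\cL$-retract $K$ and a map $F$ with convex weakly compact values, they obtain a degree in two cases:
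\begin{itemize}
\item $E^*$ is uniformly convex and $F$ is Hausdorff upper semicontinuous \cite[Section 3.1]{KM};
\item $A$ is linear and $F$ is weakly upper semicontinuous \cite[Section 3.2]{KM}.
\end{itemize}
Neither case allows a nonlinear $A$ together with a merely weakly upper semicontinuous $F$, even in a Hilbert space. Neither allows a nonlinear $A$ in $L^1$.

One would like a single theorem with none of these restrictions. We show that it is false as it stands, and we find what has to be assumed.
\begin{enumerate}
\item In \emph{every} Banach space there is a degree for locally bounded weakly tangent maps $F$, with no continuity or convexity required (Theorem \ref{main}). It detects relaxed coincidences. These are true coincidences if $A$ is demiclosed and $F$ is weakly upper semicontinuous with convex weakly compact values (Corollary \ref{true}).
\item A separable or reflexive space admits a degree detecting true coincidences \emph{if and only if} its norm satisfies condition (G) of Section 2 (Theorem \ref{spaces}). The answer is the same for Hausdorff and for weak upper semicontinuity. Thus (G) is the optimal substitute for the uniform convexity of $E^*$.
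\item In any space, the finite systems formed from a given operator admit such a degree \emph{if and only if} this operator is demiclosed (Theorem \ref{operators}).
\item Resolvent invariance of $K$ may be replaced by semigroup invariance, the hypothesis suggested in \cite[Remark 3.3\,(iii)]{KM}, provided that the semigroup is compact and that $E$ is smooth or $A$ is linear. Neither proviso can be dropped (Example \ref{semi}).
\end{enumerate}
For evolution inclusions, nonsmooth norms are known to cause nonexistence already in finite dimensions \cite{Bo}. The obstruction found here is a different one, since (G) holds in every finite-dimensional space.

As in \cite{CK,KM}, the degree is the fixed point index of a map $u\mapsto J_\lm r(u+\lm f(u))$, where $J_\lm$ is the resolvent and $r$ retracts onto $K$. The change is that $f$ need not be close to the graph of $F$. We only ask that $f(u)$ be close to the convex hull of the values of $F$ near $u$. Convexification of this kind is familiar from Krasovskii's regularization, and it was used for discontinuous compact operators in \cite{FLR}. For the converse results we construct weakly continuous paths of data along which the solution jumps.

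Section 2 collects the tools and Section 3 contains the construction. Section 4 shows that the assumptions are necessary. Section 5 deals with \eqref{system}.

\section{Preliminaries}

\noindent{\sc Notation:} We write $B$ for the open unit ball of $E$, and $B(x,r)$, $D(x,r)$ for open and closed balls. Products carry the maximum metric. The distance from $K$ is $d_K$, and $\dist(X,Y):=\inf\{\|x-y\|\mid x\in X,\ y\in Y\}$, with $\inf\emptyset=\infty$. A map is \emph{compact} if it is continuous and sends bounded sets to relatively compact sets. We put
\[
\partial\|z\|:=\{q\in E^*\mid \|q\|\leq1,\ \la z,q\ra=\|z\|\},\qquad [z,v]_+:=\max_{q\in\partial\|z\|}\la v,q\ra .
\]
The function $[\cdot,\cdot]_+$ is upper semicontinuous on $E\times E$. The space $E$ is \emph{smooth} if $\partial\|z\|$ is a singleton for all $z\neq0$. The following property of the norm is central.
\begin{itemize}
\item[(G)] If $z_n\to z\neq0$, $q_n\in\partial\|z_n\|$ and $w_n\weak0$, then $\la w_n,q_n\ra\to0$.
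\end{itemize}

\begin{Ex}\label{exG}
(a) Condition (G) holds if the norm is Fr\'echet differentiable off the origin, in particular if $E^*$ is uniformly convex, because then $(q_n)$ converges in norm. It holds in spaces with the Schur property, such as $\ell^1$. It holds in $c_0$, where the $q_n$ are eventually supported in a fixed finite set.

(b) It fails in the following cases, with $z_n=z$. In $L^1(0,1)$ take $z=1_{(0,1/2)}$, $w_n=r_n1_{(1/2,1)}$ with the Rademacher functions $r_n$, and $q_n=z+w_n$. In $C[0,1]$ take $z=1$, disjointly supported peaks $w_n$ of height one, and the evaluations $q_n$ at their tops. If $E$ lacks the Schur property, write $E=\R z\oplus X$ with $X$ closed and use the equivalent norm $sz+x\mapsto|s|+\|x\|$. Take a normalized weakly null sequence $(w_n)$ in $X$, norming functionals $x_n^*$, and $\la sz+x,q_n\ra=s+\la x,x_n^*\ra$.
\end{Ex}

\noindent{\sc Set-valued maps:} For a map $\Phi$ defined on $X$ and any set $V$, we denote by $\Phi(V)$ the union of the sets $\Phi(x)$, $x\in V\cap X$. We abbreviate ``upper semicontinuous'' to usc. A map $\Phi$ from a metric space into $E$ is \emph{weakly usc} if it is usc for the weak topology of $E$. It is \emph{$H$-usc} (Hausdorff usc) if for all $x$ and $\eps>0$ some neighborhood $V$ of $x$ satisfies $\Phi(V)\subset\Phi(x)+\eps B$. We use three classes of maps:
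\begin{itemize}
\item[$\cW$:] weakly usc maps with nonempty convex weakly compact values;
\item[$\cH$:] $H$-usc maps with nonempty convex weakly compact values;
\item[$\cD$:] single-valued demicontinuous (norm-to-weak continuous) maps.
\end{itemize}
One has $\cH\cup\cD\subset\cW$. A map in $\cW$ sends compact sets to weakly compact sets, so it is locally bounded.

\medskip
\noindent{\sc Accretive operators} (see \cite{Ba} and \cite[Section 2]{Bo2}): Let $\omega\geq0$. An operator $A\colon D(A)\multi E$ is \emph{$\omega$-$m$-accretive} if
\begin{equation}\label{accr}
[u-x,v-y]_+\geq-\omega\|u-x\|\quad\text{for } v\in Au,\ y\in Ax,
\end{equation}
and $I+\lm A$ is onto whenever $\lm>0$, $\lm\omega<1$. For these $\lm$ the resolvent $J_\lm=(I+\lm A)^{-1}$ has Lipschitz constant $(1-\lm\omega)^{-1}$, and $J_\lm u\to u$ as $\lm\to0$ for $u\in\ov{D(A)}$. The operator $-A$ generates a semigroup $(S_\lm)_{\lm\geq0}$ on $\ov{D(A)}$, and $S_\lm$ has Lipschitz constant $e^{\omega\lm}$. B\'enilan's inequality states that for $y\in Ax$
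\begin{equation}\label{benilan}
\|S_\lm u-x\|\leq\|u-x\|+\int_0^\lm\big([S_su-x,-y]_++\omega\|S_su-x\|\big)\,ds .
\end{equation}

Let $\cA=\{A(t)\}_{t\in[0,1]}$ be a family of $\omega$-$m$-accretive operators, with resolvents $J^t_\lm$ and semigroups $S^t_\lm$. We view $\cA$ as the set-valued map $(u,t)\mapsto A(t)u$, and we view a single operator as a constant family. The family is \emph{resolvent compact} if $(u,t)\mapsto J_\lm^tu$ is compact for each $\lm$ as above. Since $v\in A(t)u$ means $u=J^t_\lm(u+\lm v)$, such a family has the following property.
\begin{itemize}
\item[(C)] If $v_n\in A(t_n)u_n$ and $(u_n)$, $(v_n)$ are bounded, then $(u_n)$ has a convergent subsequence.
\end{itemize}
The resolvent identity gives $\|J^t_\mu u-J^t_\lm u\|\leq(1-\mu\omega)^{-1}|1-\mu/\lm|\,\|u-J^t_\lm u\|$. Together with (C), this shows that $(u,t,\lm)\mapsto J^t_\lm u$ is compact when $\lm$ ranges over a compact subinterval of $(0,1/\omega)$.

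We call $\cA$ \emph{demiclosed} if $v_n\in A(t_n)u_n$, $(u_n,t_n)\to(u,t)$ and $v_n\weak v$ imply $v\in A(t)u$. A single linear $\omega$-$m$-accretive operator is demiclosed, because its graph is a closed subspace. The next proof is the usual one for a uniformly convex dual, cf.\ \cite[Proposition 2.3]{KM}.

\begin{Prop}\label{demi}
If $E$ satisfies {\rm (G)}, then every resolvent compact family in $E$ is demiclosed.
\end{Prop}

\begin{proof}
Take sequences as in the definition, fix $\mu>0$ with $\mu\omega<1$, and put
\begin{equation}\label{test}
x_n:=J^{t_n}_\mu(u+\mu v)\to x:=J^t_\mu(u+\mu v),\qquad y_n:=v+\mu^{-1}(u-x_n)\in A(t_n)x_n .
\end{equation}
Suppose that $x\neq u$. By \eqref{accr} and (G), for suitable $q_n\in\partial\|u_n-x_n\|$,
\[
-\omega\|u_n-x_n\|\leq\la v_n-v,q_n\ra-\mu^{-1}\la u-x_n,q_n\ra\longrightarrow-\mu^{-1}\|u-x\| .
\]
This contradicts $\mu\omega<1$. Hence $x=u$, that is, $v\in A(t)u$.
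\end{proof}

\noindent{\sc Tangent cones and $\cL$-retracts} (see \cite{AF,BK}): For a closed set $K$ and $u\in K$ let
\[
d_K^\circ(u,v):=\limsup_{K\ni x\to u,\ h\to0^+}\frac{d_K(x+hv)}{h},\qquad T_K(u):=\{v\in E\mid d_K^\circ(u,v)=0\}.
\]
The function $d_K^\circ$ is usc in $u$ and convex in $v$, and $T_K(u)$ is the Clarke tangent cone. The set $K$ is an \emph{$\cL$-retract} if for some $\eta>0$ and $L\geq1$ there is a retraction $r\colon\{d_K<\eta\}\to K$ with $\|r(x)-x\|\leq Ld_K(x)$. A nonempty closed convex set $K$ is an $\cL$-retract. For such a set $K-u\subset T_K(u)$, and $v\in T_K(u)$ if and only if $d_K(u+hv)=o(h)$ as $h\to0^+$.

\medskip
\noindent{\sc Fixed point index} (see \cite{Gr}): An $\cL$-retract $K$ is an ANR. Hence $\ind_K(g,W)$ is defined if $W\subset K$ is bounded and relatively open and $g\colon\ov W\to K$ is compact with no fixed point on the relative boundary $\partial W$. The index is additive and homotopy invariant. It vanishes if $g$ has no fixed point, and it equals $1$ for a constant map into $W$. If $K$ is bounded, then $\ind_K(g,K)$ is the generalized Lefschetz number $\Lambda(g)$ in rational singular homology. If one of the numbers $\Lambda(g_1g_2)$, $\Lambda(g_2g_1)$ is defined, then so is the other, and they are equal.

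\section{The constrained coincidence degree}

In this section $E$ is an arbitrary Banach space, $K\subset E$ is a nonempty $\cL$-retract, and $U\subset K$ is relatively open. Given a resolvent compact family $\cA$ and a map $\Phi\colon U\times[0,1]\multi E$, we define two subsets of $U\times[0,1]$:
\begin{align*}
\Sigma&:=\{(u,t)\mid u\in D(A(t)),\ A(t)u\cap\Phi(u,t)\neq\emptyset\},\\
\Sigma^*&:=\{(u,t)\mid \dist\big(\cA(V),\conv\Phi(V)\big)=0\text{ for each neighborhood $V$ of $(u,t)$ in }E\times[0,1]\}.
\end{align*}
Clearly $\Sigma\subset\Sigma^*$, and $\Sigma^*$ is closed in $U\times[0,1]$. For a pair $(A,F)$ independent of $t$, we write these sets as $\Coin(A,F;U)\times[0,1]$ and $\Coin^*(A,F;U)\times[0,1]$. The points of $\Coin^*(A,F;U)$ are the \emph{relaxed coincidences}.

\begin{Prop}\label{relax}
{\rm (i)} If $\cA$ is demiclosed and $\Phi\in\cW$, then $\Sigma^*=\Sigma$.

{\rm (ii)} If $\Phi$ is usc with compact convex values, then $\Sigma^*=\Sigma$.

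{\rm (iii)} If $U=K$, $\Phi$ is bounded on bounded sets and $\Sigma^*$ is bounded, then $\Sigma^*$ is compact.
\end{Prop}

\begin{proof}
Let $(u,t)\in\Sigma^*$. There are $(u_n,t_n)\to(u,t)$, $v_n\in A(t_n)u_n$, finite sets $X_n\subset U\times[0,1]$ contained in $B((u,t),1/n)$, and $w_n\in\conv\Phi(X_n)$ with $\|v_n-w_n\|\to0$.

(i) The set $X:=\{(u,t)\}\cup\bigcup_nX_n$ is compact. So $\Phi(X)$ is weakly compact, and by Krein's theorem so is its closed convex hull. Along a subsequence, therefore, $w_n\weak w$. Every open half-space containing $\Phi(u,t)$ contains $\Phi(X_n)$, and thus $w_n$, for large $n$. By the separation theorem $w\in\Phi(u,t)$. Since $v_n\weak w$, also $w\in A(t)u$.

(ii) Now $\dist(v_n,\Phi(u,t))\to0$, so a subsequence of $(v_n)$ converges in norm to some $w\in\Phi(u,t)$. Passing to the limit in $u_n=J^{t_n}_\lm(u_n+\lm v_n)$ gives $w\in A(t)u$.

(iii) For large $n$, the norms of $u_n$ and $v_n$ are bounded by a constant independent of $(u,t)\in\Sigma^*$. By (C), the closed set $\Sigma^*$ lies in a compact set.
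\end{proof}

We consider two kinds of invariance.
\begin{itemize}
\item[(R)] There is $\bar\lm>0$ with $\bar\lm\omega<1$ such that $J^t_\lm(K)\subset K$ for all $t$ and $0<\lm\leq\bar\lm$.
\item[(S)] $K\subset\ov{D(A(t))}$ and $S^t_\lm(K)\subset K$ for all $t$ and $\lm$. The map $(u,t,\lm)\mapsto S^t_\lm u$ is continuous on $K\times[0,1]\times[0,\infty)$, and it is compact for each fixed $\lm>0$. Moreover $E$ is smooth, or all $A(t)$ are linear and densely defined.
\end{itemize}
For example, the generator of plane rotations satisfies (S), but not (R), on an annulus centered at the origin. We fix one of the two conditions for the whole construction. In this way we obtain two parallel theories, which we do not compare.

\begin{Ass}\label{adm}
The pair $(\cA,\Phi)$ is an \emph{admissible homotopy}, that is:
\begin{enumerate}
\item $\cA$ is resolvent compact and satisfies the chosen invariance condition;
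\item $\Phi$ is locally bounded and \emph{weakly tangent}: $\Phi(u,t)\cap T_K(u)\neq\emptyset$ on $U\times[0,1]$;
\item $\Sigma^*$ is compact.
\end{enumerate}
A pair $(A,F)$ is \emph{admissible} if it is admissible as a constant homotopy.
\end{Ass}

Put $T^t_\lm:=J^t_\lm$ under (R). Put $T^t_\lm:=S^t_\lm$ and $\bar\lm:=1$ under (S). In both cases $(u,t,\lm)\mapsto T^t_\lm u\in K$ is compact on $K\times[0,1]\times[\lm_1,\bar\lm]$ for each $\lm_1\in(0,\bar\lm]$. Under (S) this follows from $S^t_\lm=S^t_{\lm_1}S^t_{\lm-\lm_1}$. The next lemma lets us treat the two cases together.

\begin{Lem}\label{cons}
Let $\lm_n\to0^+$ and $t_n\to t$. Let $(u_n)$, $(v_n)$ be bounded sequences such that $u_n\in K$, $u_n+\lm_nv_n\in K$ and $u_n=T^{t_n}_{\lm_n}(u_n+\lm_nv_n)$.

{\rm (i)} The sequence $(u_n)$ has a convergent subsequence.

{\rm (ii)} If $u_n\to u$, $v\in E$ and $\delta:=\limsup\|v_n-v\|$, then $\dist(v,\cA(V))\leq\delta$ for every neighborhood $V$ of $(u,t)$.
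\end{Lem}

\begin{proof}
Under (R) we have $v_n\in A(t_n)u_n$, so (i) is (C) and (ii) is obvious. Assume (S), and write $S^n_\lm:=S_\lm^{t_n}$.

(i) With $c:=\sup\|v_n\|$ we have $\|u_n-S^n_{\lm_n}u_n\|\leq c\lm_ne^{\omega\lm_n}$. Summing along the orbit,
\[
\|u_n-S^n_{k\lm_n}u_n\|\leq ck\lm_ne^{\omega k\lm_n},\qquad k\geq1 .
\]
Given $0<s\leq1/2$, choose for large $n$ an integer $k_n$ with $s\leq k_n\lm_n\leq2s$. The points $S^n_{k_n\lm_n}u_n$ lie in a compact set, and $u_n$ is within $2cse^{2\omega s}$ of that set. As $s$ is arbitrary, $\{u_n\}$ is totally bounded.

(ii) In the linear case put $u_n':=\lm_n^{-1}\int_0^{\lm_n}S^n_su_n\,ds$. Then $u_n'\to u$ and
\[
A(t_n)u_n'=\lm_n^{-1}(u_n-S^n_{\lm_n}u_n)=S^n_{\lm_n}v_n .
\]
By the Trotter--Kato theorem $S^n_{\lm_n}v\to v$. Hence $\limsup\|A(t_n)u_n'-v\|\leq\delta$.

Now let $E$ be smooth. For small $\mu>0$ define $x_n$, $y_n$, $x$ by \eqref{test}. Then $y_n\to y:=v+\mu^{-1}(u-x)\in A(t)x$. Let $\xi_n(s):=S^n_s(u_n+\lm_nv_n)$. Then $\xi_n(\lm_n)=u_n$, and $\xi_n(s)\to u$ uniformly for $s\in[0,\lm_n]$. By convexity of the norm,
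\[
\|\xi_n(0)-x_n\|-\|u_n-x_n\|\leq\lm_n\big([\xi_n(0)-x_n,v]_++\|v_n-v\|\big).
\]
Combine this with \eqref{benilan}, written for $\xi_n$ and $(x_n,y_n)$. Divide by $\lm_n$ and let $n\to\infty$. The upper semicontinuity of the bracket gives
\[
0\leq[u-x,v]_++[u-x,-y]_++\delta+\omega\|u-x\| .
\]
If $u\neq x$, then by smoothness the two brackets add up to $[u-x,v-y]_+=-\mu^{-1}\|u-x\|$. So in any case $\|v-y\|=\mu^{-1}\|u-x\|\leq\delta/(1-\mu\omega)$. Letting $\mu\to0$ we get $x\to u$, and the assertion follows.
\end{proof}

\noindent{\sc The construction:} In Steps 1--3, $(\cA,\Phi)$ is an admissible homotopy.

\smallskip
\noindent\emph{Step 1}: Call a bounded relatively open set $W\subset K$ \emph{proper} if $\ov W\subset U$, $\Sigma^*\subset W\times[0,1]$, and $\Phi$ is bounded on $(W+\bar\eps B)\times[0,1]$ for some $\bar\eps>0$. Let $C$ be the projection of $\Sigma^*$ to $U$. Since $C\times[0,1]$ is compact, the set $K\cap(C+\delta B)$ is proper for small $\delta>0$. Fix a proper set $W$.

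\smallskip
\noindent\emph{Step 2}: For $0<\eps\leq\bar\eps$ let $a(\Phi,\eps)$ be the set of continuous maps $f\colon\ov W\times[0,1]\to E$ such that, at every point,
\begin{equation}\label{approx}
d_K^\circ\big(u,f(u,t)\big)<\eps,\qquad f(u,t)\in\conv\Phi\big(B((u,t),\eps)\big)+\eps B .
\end{equation}
Such maps are bounded, and both conditions are convex in the value $f(u,t)$.

The set $a(\Phi,\eps)$ is nonempty. Indeed, for $x=(u,t)\in\ov W\times[0,1]$ pick $v_x\in\Phi(x)\cap T_K(u)$. The sets
\[
V_x:=\{(u',t')\in(\ov W\times[0,1])\cap B(x,\eps)\mid d_K^\circ(u',v_x)<\eps\}
\]
form an open cover of $\ov W\times[0,1]$. If $\{\alpha_x\}$ is a locally finite partition of unity subordinate to this cover, then $f:=\sum_x\alpha_xv_x$ satisfies \eqref{approx}. For a pair $(A,F)$, the nonempty set $a(F,\eps)$ of maps $\ov W\to E$ is defined in the same way.

\smallskip
\noindent\emph{Step 3}: \emph{Let $\ell\geq1$, and let $Y\subset\ov W$ be closed with $(Y\times[0,1])\cap\Sigma^*=\emptyset$. If $\eps$ is small enough, then for each $f\in a(\Phi,\eps)$ there is $\lm_0\in(0,\bar\lm]$ such that the relations
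\begin{equation}\label{key}
u=T^t_\lm x,\qquad\|x-u-\lm f(u,t)\|\leq\ell\,d_K\big(u+\lm f(u,t)\big)
\end{equation}
have no solution $(u,t,x,\lm)\in Y\times[0,1]\times K\times(0,\lm_0]$.}

Suppose that for some $f\in a(\Phi,\eps)$ there are solutions $(u_n,t_n,x_n,\lm_n)$ with $\lm_n\to0$. Write $x_n=u_n+\lm_nv_n$. Then
\[
\|v_n-f(u_n,t_n)\|\leq\ell\lm_n^{-1}d_K\big(u_n+\lm_nf(u_n,t_n)\big)\leq\ell\sup\|f\| .
\]
By Lemma \ref{cons}\,(i) we may assume that $(u_n,t_n)\to(u,t)\in Y\times[0,1]$. Since $f$ is continuous and $d_K$ is Lipschitz,
\[
\limsup\|v_n-f(u,t)\|\leq\ell\,d_K^\circ\big(u,f(u,t)\big)<\ell\eps .
\]
Put $V:=B((u,t),\eps)$. By Lemma \ref{cons}\,(ii) and \eqref{approx}, there are $(u',t')\in V$ and $v'\in A(t')u'$ with
\begin{equation}\label{near}
\dist\big(v',\conv\Phi(V)\big)<(\ell+1)\eps .
\end{equation}
Suppose that this happens for a sequence $\eps_k\to0$. The corresponding points $u_k'$, $v_k'$ are bounded, because $W$ is proper. By (C), a subsequence of $(u'_k,t'_k)$ converges, and its limit lies in $Y\times[0,1]$. Every neighborhood of the limit contains infinitely many of the balls $V_k$. By \eqref{near} the limit belongs to $\Sigma^*$, a contradiction.

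\smallskip
\noindent\emph{Step 4}: Let $(A,F)$ be an admissible pair, $r$ an $\cL$-retraction with constant $L$, and $f\in a(F,\eps)$. For small $\lm>0$ the formula
\[
g_\lm(u):=T_\lm\,r\big(u+\lm f(u)\big),\qquad u\in\ov W,
\]
defines a compact map into $K$. Apply Step 3 with $Y=\partial W$ and $\ell=L$. If $\eps$ is small, then $\ind_K(g_\lm,W)$ is defined for all small $\lm$. By homotopy invariance it does not depend on $\lm$.

\smallskip
\noindent\emph{Step 5}: Let $f_0,f_1\in a(F,\eps)$, and let $r_0,r_1$ be $\cL$-retractions with common constants $\eta$, $L$. Put $f(u,t):=(1-t)f_0(u)+tf_1(u)$. For $Ld_K(x)<\eta$ put $r_t(x):=r_0\big((1-t)x+tr_1(x)\big)$. The point $(1-t)x+tr_1(x)$ is within $Ld_K(x)$ of both $x$ and $K$. Hence $r_t(x)$ is defined, and $\|r_t(x)-x\|\leq(L+L^2)d_K(x)$. By Step 3 with $\ell=L+L^2$, the homotopy $T_\lm r_t(u+\lm f(u,t))$ has no fixed points on $\partial W$ if $\eps$, and then $\lm$, are small. So the index is independent of $f$ and $r$.

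If $W'\subset W$ is also proper, then Step 3 with $Y=\ov W\setminus W'$ and additivity give $\ind_K(g_\lm,W')=\ind_K(g_\lm,W)$. The intersection of two proper sets is proper, so the index is independent of $W$.

\smallskip
\noindent\emph{Conclusion}: For an admissible pair, the integer
\begin{equation}\label{degree}
\deg_K(A,F;U):=\lim_{\lm\to0^+}\ind_K(g_\lm,W),\qquad f\in a(F,\eps),\ \eps\text{ small},
\end{equation}
is well defined.

\begin{Th}\label{main}
In any Banach space, and under either {\rm (R)} or {\rm (S)}, the degree \eqref{degree} of admissible pairs has the following properties.
\begin{enumerate}
\item \emph{(Existence)} If $\deg_K(A,F;U)\neq0$, then $\Coin^*(A,F;U)\neq\emptyset$.
\item \emph{(Additivity)} If $\Coin^*(A,F;U)\subset U_1\cup U_2$ with disjoint open sets $U_1,U_2\subset U$, then
\[
\deg_K(A,F;U)=\deg_K(A,F;U_1)+\deg_K(A,F;U_2).
\]
\item \emph{(Homotopy invariance)} The end pairs of an admissible homotopy $(\cA,\Phi)$ are admissible, and
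\[
\deg_K\big(A(0),\Phi(\cdot,0);U\big)=\deg_K\big(A(1),\Phi(\cdot,1);U\big).
\]
\item \emph{(Normalization)} If $U=K$ and the sets $K$, $F(K)$ are bounded, then the Euler characteristic of $K_A:=K\cap\ov{D(A)}$ is defined and $\deg_K(A,F;K)=\chi(K_A)$. This number is $1$ if $K$ is convex.
\end{enumerate}
\end{Th}

\begin{proof}
(1) If $\Coin^*(A,F;U)=\emptyset$, then Step 3 applies with $Y=\ov W$, and $g_\lm$ has no fixed points.

(2) The definition of $\Coin^*$ is local. So $C_i:=\Coin^*(A,F;U_i)$ equals $U_i\cap\Coin^*(A,F;U)$, and it is compact. For small $\delta$ the sets $W_i:=K\cap(C_i+\delta B)$ are proper for the restricted pairs, and $W_1\cup W_2$ is proper for $(A,F)$. Maps $f_i\in a(F|_{U_i},\eps)$ have disjoint closed domains, so together they form an element of $a(F,\eps)$. Now use the additivity of the index.

(3) For $i=0,1$, the set $\Coin^*(A(i),\Phi(\cdot,i);U)\times\{i\}$ is a closed subset of $\Sigma^*$. So the end pairs are admissible, and a set $W$ that is proper for the homotopy is proper for them. For small $\eps<1/2$ take $\tilde f\in a(\Phi,\eps)$ and $f_i\in a(\Phi(\cdot,i),\eps)$. Put $\theta_i(t):=(1-|t-i|/\eps)^+$ and
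\[
f(u,t):=\big(1-\theta_0(t)-\theta_1(t)\big)\tilde f(u,t)+\theta_0(t)f_0(u)+\theta_1(t)f_1(u).
\]
If $\theta_i(t)>0$, then $B(u,\eps)\times\{i\}\subset B((u,t),\eps)$. Hence $f\in a(\Phi,\eps)$, and $f(\cdot,i)=f_i$. By Step 3, for small $\lm$ the compact homotopy $T^t_\lm r(u+\lm f(u,t))$ has no fixed points on $\partial W$. The indices of its ends are the two degrees.

(4) We argue as in \cite{KM}. Condition \ref{adm}\,(3) is automatic by Proposition \ref{relax}\,(iii), and $W=K$ is proper. So the degree is $\Lambda(g_\lm)$, which is $1$ for convex $K$. Since $g_\lm(K)\subset K_A$, commutativity shows that the restriction $g_\lm\colon K_A\to K_A$ has the same Lefschetz number. The maps $T_\lm$ are uniformly Lipschitz, and $T_\lm u\to u$ on $K_A$ as $\lm\to0$. Hence $(u,s)\mapsto g_{s\lm}(u)$, with $g_0:=\mathrm{id}$, is a homotopy in $K_A$. Thus $\Lambda(\mathrm{id}_{K_A})$ is defined and equals the degree. This means that $K_A$ has homology of finite type and that $\chi(K_A)$ is the degree.
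\end{proof}

Propositions \ref{demi} and \ref{relax} now give the following.

\begin{Cor}\label{true}
For demiclosed operators and families, and for perturbations of class $\cW$, Assumption \ref{adm} and Theorem \ref{main} may be read with $\Sigma$ and $\Coin$ in place of $\Sigma^*$ and $\Coin^*$. In particular, a nonzero degree yields a solution of \eqref{problem}. If $E$ satisfies {\rm (G)}, then this applies to all resolvent compact families.
\end{Cor}

\begin{Rem}
Corollary \ref{true} covers both settings of \cite{KM}, since spaces with a uniformly convex dual satisfy (G) and a linear operator is demiclosed. The tangent graph approximations of \cite[Section 3.1]{KM} satisfy \eqref{approx}. So, under (R), formula \eqref{degree} extends the degree defined there.
\end{Rem}

\section{Necessity of the assumptions}

We now ask whether some other construction could detect true coincidences more generally. Let $\mathcal F$ be one of the classes $\cW$, $\cH$, $\cD$. We say that \emph{$E$ carries a degree for $\mathcal F$} if there is an integer-valued function with properties (1)--(4) of Theorem \ref{main} in the following setting:
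\begin{itemize}
\item $K$ runs over all $\cL$-retracts in $E$, and the invariance condition is (R);
\item perturbations and their homotopies belong to $\mathcal F$;
\item $\Sigma$ and $\Coin$ replace $\Sigma^*$ and $\Coin^*$, also in Assumption \ref{adm}.
\end{itemize}
We say that \emph{an operator $A$ carries a degree for $\mathcal F$} if the same holds with this one operator kept fixed. In these terms, \cite[Section 3.1]{KM} shows that $E$ carries a degree for $\cH$ when $E^*$ is uniformly convex.

\subsection{The space}

\begin{Th}\label{spaces}
For a separable or reflexive Banach space $E$ the following are equivalent:
\begin{enumerate}
\item[(a)] $E$ satisfies {\rm (G)};
\item[(b)] $E$ carries a degree for $\cW$;
\item[(c)] $E$ carries a degree for $\cH$;
\item[(d)] $E$ carries a degree for $\cD$.
\end{enumerate}
\end{Th}

\begin{proof}
In every space (a) implies (b) by Corollary \ref{true}, and (b) implies (c) and (d). Suppose that (G) fails. After passing to a subsequence and rescaling, we have
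\[
z_n\to z\neq0,\qquad q_n\in\partial\|z_n\|,\qquad w_n\weak0,\qquad\la w_n,q_n\ra\geq1 .
\]
We turn these sequences into paths, and the paths into a homotopy that violates (c) and (d). Assume first that $E$ is separable. Then we may suppose that $q_n\to q$ weakly$^*$. Clearly $q\in\partial\|z\|$.

\smallskip
\noindent\emph{Step 1}: We parametrize the graph of $\partial\|\cdot\|$ in the manner of Minty \cite{Mi}. Choose vectors $a_k$ with dense linear span and $\sum\|a_k\|^2<\infty$. Let $B^*$ be the closed dual unit ball with the weak$^*$ topology. For $p\in B^*$ put
\[
\beta(p):=\tfrac12\sum_k\la a_k,p\ra^2,\qquad Qp:=\sum_k\la a_k,p\ra a_k .
\]
Both $\beta$ and $Q\colon B^*\to E$ are continuous, and $\beta$ is strictly convex. So for each $x\in E$ the maximum
\[
\psi(x):=\max_{p\in B^*}\big(\la x,p\ra-\beta(p)\big)
\]
is attained at exactly one point $\pi(x)$. The map $\pi\colon E\to B^*$ has a closed graph, and hence it is continuous. By concavity, $p=\pi(x)$ if and only if $\la x-Qp,p'-p\ra\leq0$ for all $p'\in B^*$. In other words,
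\begin{equation}\label{minty}
p=\pi(x)\iff p\in\partial\|x-Qp\| .
\end{equation}
Put $x_0:=z+Qq$. Then $\pi(x_0)=q$, and so $0\leq\eps_n:=\psi(x_0)-\la x_0,q_n\ra+\beta(q_n)\to0$. For $w\in E$ and $t>0$, the definition of $\psi$ gives
\[
\psi(x_0)+t\la w,\pi(x_0+tw)\ra\geq\psi(x_0+tw)\geq\psi(x_0)-\eps_n+t\la w,q_n\ra .
\]
Therefore
\begin{equation}\label{lower}
\la w,\pi(x_0+tw)\ra\geq\la w,q_n\ra-\eps_n/t\qquad\text{for all }n .
\end{equation}

\smallskip
\noindent\emph{Step 2}: Since $w_n\weak0$ and $q_n\to q$ weakly$^*$, we can pass inductively to a subsequence such that, for all $n$,
\[
|\la w_n,q\ra|<\tfrac18,\qquad|\la w_{n+1},q_n\ra|<\tfrac18,\qquad|\la w_n,q_{n+1}\ra|<\tfrac18,\qquad\eps_n\leq\tfrac1{8(n+1)} .
\]
Let $\gamma(0):=0$ and $\gamma(1/n):=w_n$, and let $\gamma$ be affine on each interval $[\frac1{n+1},\frac1n]$. Then $\gamma$ is weakly continuous on $[0,1]$ and norm continuous on $(0,1]$. It takes values in the weakly compact set $C:=\ov{\conv}\{w_n\}$, and $|\la\cdot,q\ra|\leq1/8$ on $C$.

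Put $p(t):=\pi(x_0+t\gamma(t))$. This path is weakly$^*$ continuous, and $p(0)=q$. If $t\in[\frac1{n+1},\frac1n]$, then one of the numbers $\la\gamma(t),q_n\ra$, $\la\gamma(t),q_{n+1}\ra$ is at least $3/8$. By \eqref{lower},
\begin{equation}\label{jump}
\la\gamma(t),p(t)\ra\geq\tfrac14\qquad\text{for }0<t\leq1 .
\end{equation}
The path $z(t):=x_0+t\gamma(t)-Qp(t)$ is norm continuous and starts at $z$. So it does not vanish on some interval $[0,t_0]$ with $t_0>0$. Let $e(t):=z(t)/\|z(t)\|$ on this interval. By \eqref{minty}, $\la e(t),p(t)\ra=\|p(t)\|=1$.

If $E$ is reflexive, then every separable subspace lies in a separable subspace that is the range of a norm-one projection \cite{Li}. Take such a subspace containing all $z_n$ and $w_n$, with projection $P$. Carry out Steps 1 and 2 in it, and then replace $p(t)$ by $p(t)\circ P$. This gives paths $\gamma$, $e$, $p$ with the same properties in $E$.

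\smallskip
\noindent\emph{Step 3}: For $t\in[0,t_0]$ define
\[
D(A(t)):=\R e(t),\qquad A(t)u:=\ker p(t).
\]
For every $\lm>0$, the resolvent of $A(t)$ is the norm-one projection $P_tu:=\la u,p(t)\ra e(t)$. Hence $\{A(t)\}$ is a resolvent compact family of $m$-accretive operators. It satisfies (R) on $K:=D(0,\rho)$, where $\rho\geq1$ is so large that $C\subset K$. For $u\in K$ let
\[
\Phi(u,t):=\{\gamma(t)-u\}\quad(t>0),\qquad\Phi(u,0):=C_0-u .
\]
The choice $C_0=C$ gives $\Phi\in\cH$, and the choice $C_0=\{0\}$ gives $\Phi\in\cD$. In both cases $\Phi(u,t)\subset K-u\subset T_K(u)$.

Note that $w-u\in A(t)u$ if and only if $u=P_tw$. So at $t=0$ the coincidences form the compact set $P_0(C_0)\subset D(0,1/8)$. For $t>0$ the only coincidence is $P_t\gamma(t)$, and by \eqref{jump} its norm is at least $1/4$. Thus, after rescaling $t$, the homotopy is admissible on $U:=B(0,1/5)$.

Suppose that a degree $d_K$ as in (c) or (d) exists. Normalization gives $d_K(A(0),\Phi(\cdot,0);K)=1$. Additivity and existence, applied to $U$ and $K\setminus\ov U$, give $d_K(A(0),\Phi(\cdot,0);U)=1$. By homotopy invariance $d_K(A(t_0),\Phi(\cdot,t_0);U)=1$. But this last pair has no coincidence in $U$, a contradiction.
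\end{proof}

By the Hahn--Banach theorem (G) passes to subspaces, and its failure is always witnessed in a separable subspace. Together with Example \ref{exG}, this proves the following.

\begin{Cor}
Let $\mathcal F$ be any of the classes $\cW$, $\cH$, $\cD$.
\begin{enumerate}
\item The spaces $c_0$ and $\ell^1$, and all spaces with a Fr\'echet differentiable norm, carry a degree for $\mathcal F$. The spaces $L^1(0,1)$ and $C[0,1]$ do not.
\item A separable space carries a degree for $\mathcal F$ in every equivalent norm if and only if it has the Schur property.
\item An arbitrary Banach space satisfies {\rm (G)} if and only if all its closed subspaces carry a degree for $\mathcal F$.
\end{enumerate}
\end{Cor}

We do not know whether a space that is neither separable nor reflexive can carry a degree without satisfying (G).

\subsection{The operator}
A space without (G) still contains many demiclosed operators, and Corollary \ref{true} applies to them. We show that this class cannot be enlarged if systems are to be covered. Since $A$ and $A+\omega I$ are demiclosed simultaneously, we take $\omega=0$. Let $A^m:=A\times\dots\times A$ act coordinatewise in $E^m$.

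\begin{Th}\label{operators}
Let $A$ be a resolvent compact $m$-accretive operator in any Banach space, and let $\mathcal F$ be any of the classes $\cW$, $\cH$, $\cD$. All the operators $A^m+b$, where $m\geq1$ and $b\in E^m$, carry a degree for $\mathcal F$ if and only if $A$ is demiclosed.

If $A$ is not demiclosed, then there is a map $F\colon E^m\multi E^m$ with bounded range such that
\begin{equation}\label{nosol}
(u+A^mu)\cap F(u)=\emptyset\qquad\text{for all }u\in D(A^m).
\end{equation}
One can take $F\in\cD$ with $m=2$, and $F\in\cH$ with $m=3$.
\end{Th}

\begin{proof}
If $A$ is demiclosed, then so is $A^m+b$, and Corollary \ref{true} applies. Otherwise there are $u_n\to\bar u$ and $v_n\in Au_n$ with $v_n\weak\bar v$, where $(\bar u,\bar v)$ is not in the graph of $A$. Write $J$ for $(I+A^m)^{-1}$, whatever $m$ is. Then \eqref{nosol} says that $J\circ F$ has no fixed point. Put $w_n:=u_n+v_n\weak w:=\bar u+\bar v$ and $z:=Jw\neq\bar u$. Since $Jw_n=u_n\to\bar u$, we may assume that $\|Jw_n-z\|\geq\delta>0$ for all $n$.

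\smallskip
\noindent\emph{Step 1} ($m=2$): Let $\gamma(0):=(w,w)$. On $(0,1]$ let $\gamma$ be the polygonal path that passes, at the times $1,\frac12,\frac13,\dots$, through
\[
(w_1,w_2),\quad(w_3,w_2),\quad(w_3,w_4),\quad(w_5,w_4),\quad\dots
\]
Then $\gamma$ is weakly continuous. On each edge one coordinate is constant and equal to some $w_n$. With $\bar z:=(z,z)$ we therefore have
\begin{equation}\label{jump2}
J\gamma(0)=\bar z,\qquad\|J\gamma(t)-\bar z\|\geq\delta\quad\text{for }t>0 .
\end{equation}
Put $F(u):=\gamma\big((1-\|u-\bar z\|/\delta)^+\big)$. Then $F\in\cD$. By \eqref{jump2}, $J\circ F$ maps $B(\bar z,\delta)$ into its complement, and it maps the complement to $\bar z$. So it has no fixed point.

\smallskip
\noindent\emph{Step 2} ($m=3$): Let $y$ be the last point of the segment from $w$ to $w_1$ with $Jy=z$. Then $y\neq w_1$. So there is $h$ with $0<\|h\|\leq1$ such that $J(y+th)\neq z$ for $0<t\leq1$. Put
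\[
\Gamma(t):=(\gamma(t),y+th),\qquad C:=\ov{\conv}\,\Gamma([0,1]),\qquad Z:=\{(x,z)\mid x\in E^2,\ \|x-\bar z\|\geq\delta\}.
\]
The set $C$ is weakly compact and $Z$ is closed. By \eqref{jump2}, $d_Z(J\Gamma(t))\leq t$ for $t>0$.

We claim that $J(C)\cap Z=\emptyset$. Every point of $C$ has the form $(x,y+th)$ with $t\in[0,1]$. Given $p\in(E^2)^*$ and $\eps>0$, there is $c$ such that $\la\gamma(t)-\gamma(0),p\ra\leq\eps+ct$ on $[0,1]$. Hence $\la x-\gamma(0),p\ra\leq\eps+ct$ whenever $(x,y+th)\in C$. If $J$ maps such a point into $Z$, then $t=0$. As $p$ and $\eps$ are arbitrary, $x=\gamma(0)$. So $Jx=\bar z$, which contradicts the definition of $Z$.

Now put $F(u):=C$ for $u\in Z$, and $F(u):=\{\Gamma(\min\{1,d_Z(u)/2\})\}$ for $u\notin Z$. This map is continuous off $Z$ and all its values lie in $C$, so $F\in\cH$. By the claim, a fixed point $u$ of $J\circ F$ cannot lie in $Z$. Outside $Z$ it would satisfy $0<d_Z(u)\leq d_Z(u)/2$. So there is none.

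\smallskip
\noindent\emph{Step 3}: Let $F$ be either of these maps. Put $b:=J0$ and $K:=D(b,\rho)$, where $\rho$ bounds the range of $F$. The point $b$ is a zero of $A^m+b$, so the resolvents of this operator leave $K$ invariant. The map $F'(u):=F(u)+b-u$ belongs to the same class as $F$, and $F'(u)\subset K-u\subset T_K(u)$ on $K$. By \eqref{nosol}, $\Coin(A^m+b,F';K)=\emptyset$. A degree of this pair would be $0$ by existence and $1$ by normalization.
\end{proof}

The next example shows that one cannot take $m=1$ in \eqref{nosol}.

\begin{Ex}
Let $E=\R\times\ell^2$ with the norm $|a|+\|x\|$. Put
\[
g_n(x):=\big(\min\{1,\ |x_n|-1,\ 1-|x_1|,\ \dots,\ 1-|x_{n-1}|\}\big)^+,\qquad g:=\sup_ng_n .
\]
The functions $g_n$ are weakly continuous and nonexpansive, and the sets $\{g_n>0\}$ are disjoint. Let $D(A):=\R\times\{0\}$ and $A(s,0):=\{(g(x),x)\mid x\in\ell^2\}$. This operator is accretive, because $g$ is nonexpansive. Its resolvents $J_\lm(a,x)=(a-\lm g(x/\lm),0)$ are compact. It is not demiclosed: for the unit vectors $e_n$ we have $(1,2e_n)\in A0$, while $(1,0)\notin A0$.

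Nevertheless, \eqref{nosol} with $m=1$ fails for every $F\in\cW$ with bounded range. Suppose that it holds. Then each convex set $G(s):=F(s,0)-(s,0)$ lies either in $\{a<g(x)\}$ or in $\{a>g(x)\}$. The first of these sets is weakly open. So the parameters $s$ of the second kind form a closed set, which is nonempty and bounded above. Let $s_0$ be its maximum. Then $G(s_0)\subset\{a>0\}$. For $s$ in some interval $(s_0,s_1)$, the set $G(s)$ is therefore covered by the disjoint weakly open sets $\{0<a<g_n(x)\}$. By connectedness, one and the same $n$ serves for all these $s$. This contradicts weak upper semicontinuity at $s_0$, because $\{a>g_n(x)\}$ is a weakly open set containing $G(s_0)$.
\end{Ex}

\subsection{Semigroup invariance}

\begin{Ex}\label{semi}
In both cases below, $A$ is resolvent compact and $m$-accretive, $K\subset\ov{D(A)}$ is a bounded $\cL$-retract invariant under the semigroup, $\chi(K)=1$, and $F$ is continuous, bounded and tangent. There is no coincidence. By Proposition \ref{relax}\,(ii), there is no relaxed coincidence either.

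(a) \emph{Compactness of the semigroup cannot be dropped from} (S). Let $E$ be the complex space $\ell^2$, regarded as a real Hilbert space. Take $A(u_k):=(iku_k)_{k\geq1}$, $F:=0$, and the unit sphere $K$, which is contractible. The semigroup is unitary, and $A$ has no zero in $K$.

(b) \emph{Smoothness cannot be dropped for nonlinear $A$.} We use an operator of the type that Crandall and Liggett \cite{CL} used to show that generators are not unique. Let $E=\R^2$ with the norm $|s|+|x|$. Let $g(\xi):=\dist(\xi,\mathbb Z)$ and
\[
A(s,x):=\{(g(\xi),\xi)\mid\xi\in\partial|x|\}.
\]
This operator is accretive, because $g$ is nonexpansive and $|x-x'+\lm(\xi-\xi')|=|x-x'|+\lm|\xi-\xi'|$ for $\xi\in\partial|x|$, $\xi'\in\partial|x'|$. Solving for $x$ first shows that $I+\lm A$ is onto. The semigroup $S_\lm(s,x)=(s,(|x|-\lm)^+\operatorname{sgn}x)$ leaves $K:=[-1,1]^2$ invariant. The map $F(s,x):=(0,\frac12-x)$ is tangent to $K$. A coincidence would require $x=0$, $\xi=\frac12$ and $g(\frac12)=0$, which is false.
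\end{Ex}

\section{A reaction-diffusion system with integrable data}

We illustrate Corollary \ref{true} in a space where (G) fails. Consider \eqref{system} in a bounded open set $\Omega\subset\R^N$, where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.

\begin{Ass}\label{pde}
(1) $p_i>2$ and $0\leq h_i\in L^1(\Omega)$ for $i=1,\dots,M$.

(2) $\varphi\colon\R^M_+\multi\R^M$ is usc with compact convex values, and $|v|\leq c(1+|u|)$ for $v\in\varphi(u)$.

(3) Each set $\varphi(u)$ contains a vector $v$ with $v_i\geq0$ whenever $u_i=0$.
\end{Ass}

Let $A_p$ be the closure in $L^1\times L^1$ of the set of pairs $(u,v)\in W^{1,p}_0(\Omega)\times L^2(\Omega)$ with $-\Delta_pu=v$. As usual for integrable data, the $i$th equation in \eqref{system} is understood as $v_i+h_i\in A_{p_i}u_i$; see \cite{B6} for the description by entropy solutions. Let $E:=L^1(\Omega)^M$, let $K$ be its positive cone, and put
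\[
A:=A_{p_1}\times\dots\times A_{p_M},\qquad F(u):=h+\{v\in E\mid v(x)\in\varphi(u(x))\text{ a.e.}\}.
\]

\begin{Th}
Under Assumption \ref{pde} the pair $(A,F)$ is admissible, with invariance {\rm (R)}, and $\deg_K(A,F;K)=1$. Consequently \eqref{system} has a solution.
\end{Th}

\begin{proof}
\emph{Step 1}: We recall the standard properties of $A_p$, cf.\ \cite{BC}. Let $\theta\colon\R\to\R$ be bounded, Lipschitz and nondecreasing, with $\theta(0)=0$. Testing the equations and passing to the closure gives
\begin{equation}\label{complete}
\int_\Omega(v-v')\,\theta(u-u')\geq0\qquad\text{for }v\in A_pu,\ v'\in A_pu' .
\end{equation}
Letting $\theta$ tend to the sign function shows that $A_p$ is accretive. The range of $I+\lm A_p$ is closed and contains $L^2$, so $A_p$ is $m$-accretive. Letting $\theta$ tend to $-1_{(-\infty,0)}$, with $u'=v'=0$, gives (R).

By the a priori estimate of \cite{BG} (for $p>N$, by the Sobolev embedding) and by homogeneity, $\|u\|_{W^{1,1}_0}\leq c\|v\|_1^{1/(p-1)}$ for the pairs defining $A_p$. Hence $A_p$ is resolvent compact, and
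\begin{equation}\label{apriori}
\|u\|_1\leq c\|v\|_1^{1/(p-1)}\qquad\text{for }v\in A_pu .
\end{equation}

Let $v_n\in A_pu_n$, $u_n\to u$ and $v_n\weak v$. Put $u':=(I+A_p)^{-1}(u+v)$ and $v':=u+v-u'$. The $v_n$ are uniformly integrable, and $\theta(u_n-u')\to\theta(u-u')$ boundedly in measure. So \eqref{complete} passes to the limit and gives $\int_\Omega(u-u')\theta(u-u')\leq0$. With $\theta=\arctan$ we obtain $u=u'$, that is, $v\in A_pu$. Thus $A$ is demiclosed.

\smallskip
\noindent\emph{Step 2}: If $u_n\to u$ in $K$ and $v_n\in F(u_n)$, then the $v_n$ are uniformly integrable. A subsequence converges weakly, and its limit lies in $F(u)$ by Mazur's lemma and Assumption \ref{pde}\,(2). For $u\in K$, the measurable selection theorem and Assumption \ref{pde}\,(3) give $v\in F(u)$ with $v_i\geq0$ a.e.\ on $\{u_i=0\}$. By dominated convergence,
\[
s^{-1}d_K(u+sv)\leq\sum_i\int_\Omega(s^{-1}u_i+v_i)^-\longrightarrow0\qquad(s\to0^+).
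\]
So $F$ belongs to $\cW$ and is weakly tangent. The same holds for $\Phi(u,t):=tF(u)$.

\smallskip
\noindent\emph{Step 3}: By \eqref{apriori}, the coincidences of $(A,\Phi)$ satisfy $\|u_i\|_1\leq c'(1+\|u\|)^{1/(p_i-1)}$. They are bounded, since $p_i>2$. By Proposition \ref{relax} the homotopy is admissible on $K$. Moreover $\Coin(A,0;K)=\{0\}$ by \eqref{apriori}. Hence, for small $\lm$,
\[
\deg_K(A,F;K)=\deg_K(A,0;K)=\ind_K(J_\lm,K\cap B).
\]
The map $J_\lm$ is nonexpansive and $0$ is its only fixed point. So the maps $sJ_\lm$, $0\leq s\leq1$, have no fixed points on the unit sphere, and the index is $1$. Corollary \ref{true} yields a solution.
\end{proof}

\end{document}
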